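\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Sie}{\mathfrak{S}}
\newcommand{\texp}{\widetilde{\exp}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent{\sc Proof.}\ }
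\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The Dirac Spectrum in Finite Volume:\\
Conformal Metrics and Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
B\"ar proved that the Dirac spectrum of a hyperbolic spin manifold of finite
volume is discrete or equal to $\R$.
We prove this dichotomy, without curvature assumptions, for all complete
metrics of finite volume whose ends are conformal to cylinders.
These include all complete surfaces of finite area and finite topological type.
In the discrete case Weyl's law holds.
We then show that both alternatives occur on hyperbolic manifolds of every
dimension, which answers two questions of Martelli and Reid.
In fact, every arithmetic locally symmetric spin manifold, of any rank, has a
finite cover with a spin structure whose Dirac spectrum is discrete.
\end{abstract}

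\setcounter{section}{-1}
\section{Introduction}

This paper is concerned with the way in which the spin structure of a complete
manifold of finite volume determines the type of its Dirac spectrum.
We begin with a review of what is known.

A cusp of a hyperbolic $n$-manifold is a product $N\times[0,\infty)$ with metric
$e^{-2r}g_N+dr^2$, where $(N,g_N)$ is closed and flat.
A spin structure is called trivial along the cusp if $N$ carries a nonzero
harmonic spinor.
For the Dirac operator $D$ of a hyperbolic spin manifold of finite volume,
B\"ar \cite[Thm.~1]{baer} found
$$
\spec_e(D)=\begin{cases}
\R, & \text{if the spin structure is trivial along some cusp,}\\
\emptyset, & \text{otherwise,}
\end{cases}
$$
where $\spec_e$ is the essential spectrum.
Two questions arise.
For which metrics does this dichotomy hold, and when do the two cases actually
occur?

The first question has been approached through curvature bounds and through
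asymptotic conditions on the metric.
Ballmann and Br\"uning \cite{bb} studied the essential spectrum on surfaces whose
cusps have pinched negative curvature.
For pinched negative curvature in any dimension, Lott \cite[Thm.~5]{lott} reduced
it to that of ordinary differential operators.
Moroianu \cite{moroianu} considered metrics $x^{2p}g_0$, $p>0$, where $g_0$ is an
asymptotically cylindrical (``exact cusp'') metric and $x$ is a boundary defining
function.
If the boundary has no harmonic spinors, he showed that the spectrum is discrete.
When the volume is finite he also obtained Weyl's law for the number of
eigenvalues in $(-x,x)$,
\begin{equation}\label{weyl}
\lim_{x\to\infty}\frac{\NN_{D,M}(-x,x)}{x^n}=c_n\vol(M),
\qquad c_n=\frac{2^{[n/2]}\vol(B^n)}{(2\pi)^n},
\end{equation}
with $B^n$ the Euclidean unit ball.
Ponge \cite{ponge} has recently derived semiclassical versions for the same class
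of metrics.
Gro\ss e \cite[Lemma~3.3]{grosse} observed that in finite volume the positivity of
a spinorial Yamabe invariant rules out positive essential spectrum.

We will see that neither curvature bounds nor asymptotics of a conformal factor
are needed.
Say that $M$ has {\em conformally cylindrical ends} if, outside a compact set, it
consists of finitely many pieces $N\times[0,\infty)$ with metric
$$
\rho(y,t)^2\,(g_N+dt^2).
$$
Here $(N,g_N)$ is any closed Riemannian manifold and $\rho$ is any smooth positive
function.
It may depend on $y\in N$ and it need not be bounded.

\medskip\noindent
{\bf Theorem \ref{dichotomy}.}
{\em Let $M$ be a complete Riemannian spin manifold of dimension $n\ge2$ with
finite volume and conformally cylindrical ends.

If the cross-section of some end carries a nonzero harmonic spinor, then
$$\spec(D)=\spec_e(D)=\R.$$

Otherwise $D$ has discrete spectrum and Weyl's law (\ref{weyl}) holds.}
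\medskip

B\"ar's theorem is the case of flat cross-sections and $\rho=1/(1+t)$.
In dimension 2 the conformal hypothesis is automatic for finite topological type.
Thus on a punctured closed surface the type of the spectrum is the same for
{\em all} complete metrics of finite area (Corollary \ref{surfaces}).
For $n\ge3$ neither our hypothesis nor Lott's implies the other.
We do not treat the incomplete metrics and the metrics of infinite volume which
also appear in \cite{moroianu}.

Now we turn to the second question.
B\"ar showed that both cases occur in dimensions 2 and 3.
Martelli and Reid \cite{mr} constructed cusped hyperbolic spin manifolds with at
least one trivial cusp in every dimension.
Using right-angled polytopes they also found examples with discrete spectrum for
$n\le8$.
For $n\ge9$ they ask whether there is a hyperbolic manifold with torus cusps and a
spin structure which is nontrivial along all of them or, equivalently, one which
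has a closed spin Dehn filling \cite[Questions 1 and 2]{mr}.
The answer is yes.

\medskip\noindent
{\bf Theorem \ref{covers}.}
{\em Let $M$ be a noncompact hyperbolic manifold of finite volume and dimension
$n\ge2$.

(a) Some finite cover of $M$ has torus cusps and a spin structure which is trivial
along every cusp.

(b) If $M$ is arithmetic or satisfies condition (H), then this cover can be chosen
to carry a second spin structure which is nontrivial along every cusp.
The Dirac spectrum is $\R$ for the first spin structure and discrete for the
second.}
\medskip

Condition (H) asks that each cusp be seen by the first rational homology of some
finite cover (Definition \ref{defH}).
It holds whenever $\pi_1(M)$ is virtually special.
Noncompact arithmetic hyperbolic manifolds exist in all dimensions, and we will
write down an explicit example for each $n\ge3$.
The arithmetic case of the theorem is not tied to constant curvature, nor to rank
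one.

\medskip\noindent
{\bf Theorem \ref{arithmetic}.}
{\em Let $M$ be an arithmetic locally symmetric manifold of noncompact type which
admits a spin structure.
Then some finite cover of $M$ has a spin structure with discrete Dirac spectrum.}
\medskip

Here is an outline.
Section 1 fixes the notation for conformal changes and cylinders.
Separation of variables is not available for general $\rho$.
Its place is taken by an estimate of Cwikel type which sees $\rho$ only through the
volume.
We prove it in Section 2 by a method of Rumin \cite{rumin} and Frank \cite{frank}.
In Section 3 it is used to count eigenvalues.

Theorem \ref{dichotomy} is proved in Section 4.
We build approximate eigenspinors from an ordinary differential equation on the
harmonic spinors of the cross-section, and we correct them by a term which is
controlled by the volume of a tail of the end.

Section 5 contains the proof of Theorem \ref{arithmetic}.
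The spin structure is twisted by a 2-adic character of the kind used by
Beuzart-Plessis \cite{bp} and by Fintzen and Shin \cite{fs} to produce
supercuspidal representations.
The last section deals with Theorem \ref{covers} and the examples.


\section{Conformally Cylindrical Ends}

All metrics are smooth and $n\ge2$.
On a complete spin manifold the Dirac operator is essentially self-adjoint on the
space $C_0^\infty$ of compactly supported smooth spinors.
Hence the domain of its closure, again denoted by $D$, consists of all
$\psi\in L^2$ with $D\psi\in L^2$ in the sense of distributions.

Let $g=\rho^2g_0$, and let $D$ and $D_0$ be the Dirac operators of $g$ and $g_0$.
The spinor bundles can be identified isometrically in such a way that
$D=\rho^{-(n+1)/2}D_0\,\rho^{(n-1)/2}$, see \cite{hitchin}.
Therefore $\psi\mapsto\varphi=\rho^{(n-1)/2}\psi$ is a unitary equivalence between
$D$ and
\begin{equation}\label{weighted}
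\rho^{-1}D_0\quad\text{acting in the norm}\quad
\|\varphi\|_\rho^2=\int\rho\,|\varphi|^2\,d\!\vol_{g_0}.
\end{equation}
The volume of $g$ is $\int\rho^n\,d\!\vol_{g_0}$.

\begin{definition}
A Riemannian manifold $(M,g)$ has {\bf conformally cylindrical ends} if it arises
from a compact manifold with boundary components $N_1,\dots,N_k$ by attaching the
half-cylinders $\E_j=N_j\times[0,\infty)$, and if $g=\rho^2g_0$ with $\rho$ smooth
and positive and $g_0=g_{N_j}+dt^2$ on $\E_j$.
\end{definition}

Suppose that $M$ is spin.
On a cylinder $N\times\R$ or on a half-cylinder we have
\begin{equation}\label{cylinder}
D_0=\nu\,(\partial_t+D^N),\qquad D_0^2=-\partial_t^2+(D^N)^2 .
\end{equation}
Here $\nu$ is Clifford multiplication by $\partial/\partial t$.
It is unitary, has square $-1$, and anticommutes with $D^N$.
The operator $D^N$ is the Dirac operator of $N$ for odd $n$, and the direct sum of
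that operator and its negative for even $n$.
Following \cite{baer} we call the spin structure {\em trivial along} $\E_j$ if
$\ker D^{N_j}\ne0$.

\medskip\noindent
{\bf Example.}
The substitution $1+t=e^r$ turns the hyperbolic cusp metric $e^{-2r}g_N+dr^2$ into
$(1+t)^{-2}(g_N+dt^2)$.
So every metric conformal to a hyperbolic metric of finite volume has conformally
cylindrical ends.

\begin{lemma}\label{annulus}
Let $M$ be a closed oriented surface with finitely many points removed.
Every complete metric of finite area on $M$ has conformally cylindrical ends.
\end{lemma}

\pf
By the uniformization of annuli, each end has a neighborhood $S^1\times[0,L)$,
$0<L\le\infty$, with metric $\rho^2(d\theta^2+dt^2)$.
Completeness gives $\int_0^L\rho(\theta,t)\,dt=\infty$ for every $\theta$.
If $L$ were finite, the Cauchy--Schwarz inequality would give
$\int_0^L\rho(\theta,t)^2dt=\infty$ for every $\theta$, and the area would be
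infinite.
\qed


\section{A Weighted Estimate}

In this section $(Y,g_0)$ is a spin $n$-manifold of {\em bounded geometry}.
By this we mean that it is complete, with bounded sectional curvature and positive
injectivity radius.
Let $Q$ be an orthogonal projection in the space of $L^2$-spinors which commutes
with $D_0$.
Put $\HH=QL^2$ and assume that
$$
A:=|D_0|\,\big|_{\HH}\ \ge\ \mu>0 .
$$
On $\HH$ we write $D_0=SA$, where $S$ is the sign of $D_0$.
For a function $v\ge0$ in $L^n(Y)$ define
$$
T_v=v^{1/2}A^{-1/2}:\HH\to L^2 .
$$
We denote the singular values of a compact operator by $s_1\ge s_2\ge\cdots$.
The following is a version of Cwikel's theorem \cite{cwikel}.
The argument is that of \cite{rumin,frank}.
We include it because we need the statement with the projection $Q$.

\begin{proposition}\label{cwikel}
The operator $T_v$ is compact, and
$$
s_k(T_v)^2\le C\,\|v\|_{L^n}\,k^{-1/n},\qquad k\ge1,
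$$
where $C$ does not depend on $v$ or $k$.
\end{proposition}

\pf
The Lichnerowicz formula, domination by the scalar heat semigroup \cite{hsu}, and
the heat kernel bound of \cite{cly} give
$\|e^{-sD_0^2}\|_{L^2\to L^\infty}\le Cs^{-n/4}$ for $0<s\le\mu^{-2}$.
Let $\Pi_E$ be the spectral projection of $A$ for $[0,E]$.
Taking $s=E^{-2}$ we get
$$
\|\Pi_E\|_{\HH\to L^\infty}\le CE^{n/2}
$$
for $E\ge\mu$.
This also holds for $E<\mu$, where $\Pi_E=0$.
Split $(0,E]$ into the intervals $(2^{-j-1}E,2^{-j}E]$.
Since $n>1$ we obtain
\begin{equation}\label{low}
\|A^{-1/2}\Pi_E\|_{\HH\to L^\infty}
\le C\sum_{j\ge0}(2^{-j}E)^{(n-1)/2}\le C'E^{(n-1)/2}.
\end{equation}

Let $e_1,\dots,e_k\in\HH$ be orthonormal.
Put $\varphi_j=A^{-1/2}e_j$ and $\theta=\sum_j|\varphi_j|^2$.
The spinors $\Pi_E\varphi_j$ are smooth.
By (\ref{low}) and Bessel's inequality, applied to each spinor component at a
point, we have $\sum_j|\Pi_E\varphi_j|^2\le C_1E^{n-1}$ everywhere, with $C_1$
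independent of $k$.
The spectral theorem and the triangle inequality yield
\begin{align*}
k=\sum_j\|A^{1/2}\varphi_j\|^2
&=\int_Y\int_0^\infty\sum_j|(1-\Pi_E)\varphi_j|^2\,dE\\
&\ge\int_Y\int_0^\infty\Big(\theta^{1/2}-(C_1E^{n-1})^{1/2}\Big)_+^2\,dE
=c\int_Y\theta^{n/(n-1)}
\end{align*}
with $c>0$.
Hence, by H\"older's inequality,
$$
\sum_{j=1}^k\|T_ve_j\|^2=\int_Yv\,\theta\le C\,\|v\|_{L^n}\,k^{1-1/n}.
$$
For $k=1$ this says that $T_v$ is bounded.
If the spectral subspace of $T_v^*T_v$ for $[s,\infty)$ has dimension at least $k$,
we may choose the $e_j$ in it and find $s\le C\|v\|_{L^n}k^{-1/n}$.
Both assertions follow.
\qed

We will apply this to $B_v=T_vST_v^*$, which is formally
$v^{1/2}D_0^{-1}Q\,v^{1/2}$.
Since $s_{2k-1}(B_v)\le s_k(T_v)^2$, we have for all $x>0$
\begin{equation}\label{countB}
\sharp\{k\mid s_k(B_v)\ge1/x\}\le C\,x^n\int_Yv^n .
\end{equation}


\section{Counting Eigenvalues}

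For the discrete alternative the ends need not be conformal to exact cylinders,
and the topology may be infinite.

\begin{proposition}\label{counting}
Let $(M,g_0)$ be a spin manifold of bounded geometry with $0\notin\spec_e(D_0)$.
Then for every complete metric $g=\rho^2g_0$ of finite volume the Dirac spectrum is
discrete and (\ref{weyl}) holds.
Moreover,
$$
\NN_{D,M}(-x,x)\le\dim\ker D_0+C\vol(M,g)\,x^n
$$
for all $x>0$, with $C$ independent of $\rho$.
\end{proposition}

\pf
We use Section 2 with $Y=M$ and $\HH=(\ker D_0)^\perp$.
For open $\Omega\subset M$ let $\NN_\Omega(x)$ be the supremum of the dimensions of
all subspaces $V\subset C_0^\infty(\Omega)$ whose nonzero elements satisfy
$\|D\psi\|<x\|\psi\|$ with respect to $g$.
By the variational principle, $\NN_\Omega(x)$ is the rank of the spectral
projection for $[0,x^2)$ of the Friedrichs extension of $D^2$ on $\Omega$.
In particular, $\NN_M(x)$ is the rank of the spectral projection of $D$ for
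$(-x,x)$.
We claim that
\begin{equation}\label{clr}
\NN_\Omega(x)\le\dim\ker D_0+C\vol(\Omega,g)\,x^n .
\end{equation}

Transfer such a space $V$ by (\ref{weighted}) and let $V'$ be its intersection with
$\HH$.
The codimension of $V'$ in $V$ is at most $\dim\ker D_0$.
Put $v=\rho\,1_\Omega$.
For $\varphi\in V'$ let $\eta=\rho^{-1/2}D_0\varphi$.
Then $T_v^*\eta=A^{-1/2}D_0\varphi$, and so $B_v\eta=\rho^{1/2}\varphi$.
Thus $\varphi\mapsto\eta$ is injective and
$$
\|B_v\eta\|_{L^2(g_0)}=\|\varphi\|_\rho
\ge\frac1x\,\|\rho^{-1}D_0\varphi\|_\rho=\frac1x\,\|\eta\|_{L^2(g_0)} .
$$
Hence $B_v$ has at least $\dim V'$ singular values $\ge1/x$, and (\ref{countB})
gives (\ref{clr}).
For $\Omega=M$ we obtain discreteness and the upper bound.

Now let $\delta>0$.
Write $M=\Omega_1\cup\Omega_2$ with open sets $\Omega_i$, where $\Omega_1$ is
relatively compact with smooth boundary and $\vol(\Omega_2,g)<\delta$.
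Choose smooth real functions $\chi_i$ supported in $\Omega_i$ with
$\chi_1^2+\chi_2^2=1$, and put $b=\max(|d\chi_1|_g^2+|d\chi_2|_g^2)$.
Since $\chi_1d\chi_1+\chi_2d\chi_2=0$,
$$
\|D(\chi_1\psi)\|^2+\|D(\chi_2\psi)\|^2\le\|D\psi\|^2+b\|\psi\|^2 .
$$
The map $\psi\mapsto(\chi_1\psi,\chi_2\psi)$ is isometric, so the variational
principle gives
$$
\NN_{\Omega_1}(x)\le\NN_M(x)\le
\NN_{\Omega_1}\big(\sqrt{x^2+b}\big)+\NN_{\Omega_2}\big(\sqrt{x^2+b}\big).
$$
By the classical Weyl law for the Dirichlet problem,
$x^{-n}\NN_{\Omega_1}(x)\to c_n\vol(\Omega_1,g)$.
Together with (\ref{clr}) for $\Omega_2$, this places all limit points of
$x^{-n}\NN_M(x)$ between $c_n(\vol(M,g)-\delta)$ and $c_n\vol(M,g)+C\delta$.
Let $\delta\to0$.
\qed

\noindent
{\bf Remark.}
An exact cusp metric has bounded geometry, and its Dirac operator is Fredholm if
the boundary has no harmonic spinors \cite{moroianu}.
So the proposition contains Moroianu's Weyl law in the complete case of finite
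volume.


\section{The Spectral Dichotomy}

The essential spectrum will come from the following observation on ordinary
differential equations.

\begin{lemma}\label{ode}
Let $\KK\ne0$ be a finite-dimensional Hermitian vector space.
Let $W(t)$, $t\ge\tau$, be a smooth family of positive Hermitian endomorphisms with
$\int_\tau^\infty\tr W\,dt=\infty$.
Let $\kappa=\pm i$, $\lambda\in\R$, and $\epsilon>0$.
Then
$$
\kappa\,\dot u=(\lambda-\kappa\epsilon)\,Wu
$$
has a solution with $|u(\tau)|=1$ and
$$
\frac1{4\epsilon}\le\int_\tau^\infty(Wu,u)\,dt\le\frac1{2\epsilon}.
$$
\end{lemma}

\pf
The equation reads $\dot u=-(\kappa\lambda+\epsilon)Wu$.
Every solution with $|u(\tau)|=1$ therefore satisfies
$$
2\epsilon\int_\tau^t(Wu,u)\,ds=1-|u(t)|^2 .
$$
This gives the upper bound.
The fundamental matrix $\Phi$ with $\Phi(\tau)=1$ has
$|\det\Phi(t)|=\exp(-\epsilon\int_\tau^t\tr W)$, which tends to $0$.
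Hence there are a time $t_1$ and a unit vector $u_0$ with
$|\Phi(t_1)u_0|^2\le1/2$.
Take $u=\Phi u_0$.
\qed

\begin{theorem}\label{dichotomy}
Let $M$ be a complete Riemannian spin manifold of dimension $n\ge2$ with
finite volume and conformally cylindrical ends.

If the cross-section of some end carries a nonzero harmonic spinor, then
$$\spec(D)=\spec_e(D)=\R.$$

Otherwise $D$ has discrete spectrum and Weyl's law (\ref{weyl}) holds.
\end{theorem}

\pf
The metric $g_0$ has bounded geometry.
Suppose that all $D^{N_j}$ are invertible.
By (\ref{cylinder}) there is $\mu>0$ with $\|D_0\varphi\|\ge\mu\|\varphi\|$ for all
$\varphi\in C_0^\infty$ supported in the interior of the ends.
A Weyl sequence can be chosen with support outside any given compact set, see the
proof of the decomposition principle \cite[Prop.~1]{baer}.
Hence $0\notin\spec_e(D_0)$, and Proposition \ref{counting} applies.

From now on let $\E=N\times[0,\infty)$ be an end with $\ker D^N\ne0$.
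We work on the full cylinder $Y=N\times\R$ and extend $\rho$ by zero to $t<0$.
Let $P$ be the orthogonal projection of $L^2(N)$ onto $\ker D^N$, applied for each
$t$, and let $Q=1-P$.
Both projections preserve $C_0^\infty(Y)$ and commute with $\nu$ and $D_0$.
By (\ref{cylinder}) the hypotheses of Section 2 are satisfied.
For $\tau\ge0$ put $\rho_\tau=\rho\,1_{\{t\ge\tau\}}$ and $T_\tau=T_{\rho_\tau}$.
Since $\rho\in L^n$, Proposition \ref{cwikel} shows that
\begin{equation}\label{delta}
\delta(\tau):=\|T_0\|\,\|T_\tau\|\longrightarrow0\qquad(\tau\to\infty).
\end{equation}

{\em The harmonic part.}
Choose $\kappa=\pm i$ such that
$$
\KK=\{u\in\ker D^N\mid\nu u=\kappa u\}\ne0 ,
$$
and give $\KK$ the $L^2(N)$-product.
The operator $\nu$ commutes with $P$ and with multiplication by functions.
Hence $W(t)u=P(\rho(\cdot,t)u)$ defines an endomorphism of $\KK$ for $t\ge0$.
It is positive Hermitian because $(W(t)u,u)=\int_N\rho(\cdot,t)|u|^2$.
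By completeness, $\int_\tau^\infty\rho(y,t)\,dt=\infty$ for each $y\in N$.
With an orthonormal basis $u_j$ of $\KK$ we get
$$
\int_\tau^\infty\tr W\,dt
=\int_N\sum_j|u_j(y)|^2\int_\tau^\infty\rho(y,t)\,dt\,dy=\infty .
$$

Fix $\lambda\in\R$, $\tau\ge1$, and $\epsilon>0$, and put
$z=\lambda-\kappa\epsilon$.
Take $u$ from Lemma \ref{ode} and extend it by $u(t)=u(\tau)$ to $t\le\tau$.
This is a locally Lipschitz spinor on $Y$ with
\begin{equation}\label{eq-u}
D_0u=z\,P(\rho_\tau u),\qquad
m^2:=\int_Y\rho_\tau|u|^2\in\Big[\frac1{4\epsilon},\frac1{2\epsilon}\Big].
\end{equation}

{\em The correction.}
As $\rho_\tau^{1/2}u\in L^2(Y)$, we can define
$$
w=z\,A^{-1/2}S\,T_\tau^*(\rho_\tau^{1/2}u)\in\HH .
$$
Then $\rho^{1/2}w=z\,T_0ST_\tau^*(\rho_\tau^{1/2}u)$, whence
\begin{equation}\label{est-w}
\|w\|_\rho\le|z|\,\delta(\tau)\,m .
\end{equation}
For $\eta\in C_0^\infty(Y)$ we have
$$
(w,D_0\eta)=(w,D_0Q\eta)
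=\big(z\rho_\tau^{1/2}u,\,T_\tau A^{1/2}Q\eta\big)=(z\rho_\tau u,\,Q\eta).
$$
So $D_0w=z\,Q(\rho_\tau u)$ in the sense of distributions.
Adding (\ref{eq-u}) gives
\begin{equation}\label{exact}
D_0(u+w)=z\,\rho_\tau u .
\end{equation}

{\em The test spinor.}
Fix a smooth function $\chi(t)$ with values in $[0,1]$ which vanishes for
$t\le1/2$ and equals $1$ for $t\ge1$.
Put $b=\max_\E\rho^{-1}|\dot\chi|$.
With $r=1_{\{t<\tau\}}u+w$ let
$$
\varphi=\chi\,(u+w)=1_{\{t\ge\tau\}}u+\chi r ,
$$
extended by zero from $\E$ to $M$.
Equation (\ref{exact}) yields
$$
(\rho^{-1}D_0-\lambda)\varphi
=-\kappa\epsilon\,1_{\{t\ge\tau\}}u-\lambda\chi r+\rho^{-1}\dot\chi\,\nu r .
$$
By (\ref{est-w}) we have $\|r\|_\rho\le c(\tau)+|z|\,\delta(\tau)\,m$, where
$c(\tau)^2=\tau\max_{N\times[0,\tau]}\rho$ does not depend on $\epsilon$.
Thus $\varphi$ and $\rho^{-1}D_0\varphi$ have finite norm.
Since $g$ is complete, $\varphi$ lies in the domain of the self-adjoint operator
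(\ref{weighted}).
Moreover,
$$
\|(\rho^{-1}D_0-\lambda)\varphi\|_\rho\le\epsilon m+(|\lambda|+b)\|r\|_\rho ,
\qquad
\|\varphi\|_\rho\ge m-\|r\|_\rho .
$$
Let $\tau$ be so large that $|\lambda|\delta(\tau)<1$, and let $\epsilon\to0$.
Then $m\to\infty$ and $|z|\to|\lambda|$, so that
$$
\dist(\lambda,\spec(D))\le
\frac{(|\lambda|+b)\,|\lambda|\,\delta(\tau)}{1-|\lambda|\,\delta(\tau)} .
$$
Now let $\tau\to\infty$.
By (\ref{delta}) we get $\lambda\in\spec(D)$.
Hence $\spec(D)=\R$.
This set has no isolated points, so all of it is essential spectrum.
\qed

\begin{corollary}\label{conformal}
On a hyperbolic spin manifold of finite volume, all complete metrics of finite
volume in the conformal class have the same essential Dirac spectrum.
\end{corollary}

\pf
They all have conformally cylindrical ends with the same cross-sections.
\qed

In particular, B\"ar's criterion for link complements in terms of linking numbers
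\cite[Thm.~4]{baer} is valid for all these metrics.

\begin{corollary}\label{surfaces}
Let $M$ be a closed oriented surface $\bar M$ with finitely many points removed.
Give $M$ a spin structure and an arbitrary complete metric of finite area.
If the spin structure extends to $\bar M$, then the Dirac spectrum is discrete and
$$
\NN_{D,M}(-x,x)\sim\frac{\mathrm{area}(M)}{2\pi}\,x^2 .
$$
If it does not extend, then $\spec(D)=\R$.
\end{corollary}

\pf
A spin structure on a circle has no harmonic spinors exactly when it extends to the
disk.
Combine Lemma \ref{annulus} and Theorem \ref{dichotomy}.
\qed

\noindent
{\bf Example.}
In higher dimensions some hypothesis on the ends is necessary.
Take the product of a hyperbolic surface of finite area with $\spec(D)=\R$ and a
circle of length $2\pi$ with the bounding spin structure.
It is complete, of finite volume, and of bounded curvature, but
$\spec(D^2)=[1/4,\infty)$.
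Nor can finiteness of the volume be dropped.
The flat cylinder over the same circle also has $\spec(D^2)=[1/4,\infty)$.


\section{Arithmetic Locally Symmetric Manifolds}

Let $\bG\subset\mathrm{SL}_d$ be a connected semisimple algebraic group defined
over $\Q$, with Lie algebra $\mathfrak g$.
Let $G$ be the identity component of $\bG(\R)$, let $K\subset G$ be a maximal
compact subgroup, and give $X=G/K$ an invariant metric.
A locally symmetric manifold is {\em arithmetic} if it has a finite cover
$\Gamma\backslash X$, for some such $\bG$, where $\Gamma\subset G$ is a
torsion-free subgroup of finite index in $\bG(\Z)$.

The contractible space $X$ has a unique spin structure.
The elements of $G$ together with their lifts to this spin structure form a
two-fold covering group $\tilde G\to G$, possibly disconnected, with kernel
$\{\pm1\}$.
Let $\texp$ be its exponential map.
Spinors on $X$ are functions $\psi$ on $\tilde G$ with values in the spinor module
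which are equivariant under right multiplication by the preimage of $K$.
In particular $\psi(-\tilde g)=-\psi(\tilde g)$.

For a discrete torsion-free subgroup $\Gamma\subset G$, spin structures on
$\Gamma\backslash X$ correspond to homomorphisms $\sigma:\Gamma\to\tilde G$ lifting
the inclusion.
The spinors on the quotient are those $\psi$ which are left invariant under
$\sigma(\Gamma)$.

\begin{definition}
Let $\gamma=\exp Z\in\Gamma$ with $Z\in\mathfrak g(\R)$ nilpotent.
The {\bf sign} $\sgn_\sigma(\gamma)=\pm1$ of the unipotent element $\gamma$ is
given by $\sigma(\gamma)=\sgn_\sigma(\gamma)\,\texp Z$.
\end{definition}

If $\chi:\Gamma\to\{\pm1\}$ is a homomorphism, then $\chi\sigma$ is another spin
structure.
Clearly
\begin{equation}\label{signs}
\sgn_\sigma(\gamma^k)=\sgn_\sigma(\gamma)^k,\qquad
\sgn_{\chi\sigma}(\gamma)=\chi(\gamma)\sgn_\sigma(\gamma).
\end{equation}

We need some reduction theory.
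Let $\bP_0$ be a minimal parabolic $\Q$-subgroup of $\bG$.
Let $A_0$ be the identity component of the real points of a maximal $\Q$-split
torus in $\bP_0$, and let $\Delta$ be the set of simple $\Q$-roots.
Choose a maximal compact subgroup $K_1\subset\bG(\R)$ whose Lie algebra is
orthogonal to that of $A_0$.
We may assume $K=K_1\cap G$.
A {\em Siegel set} is a set
$$
\Sie=\omega\cdot\{a\in A_0\mid\alpha(a)\ge c\text{ for all }\alpha\in\Delta\}
\cdot K_1
$$
with $\omega\subset\bP_0(\R)$ compact and $c>0$.
For $\Gamma$ of finite index in $\bG(\Z)$ the following facts hold
\cite[\S\S13, 15]{borel}.
\begin{itemize}
\item[(R1)]
There are a Siegel set $\Sie$ and a finite set $F\subset\bG(\Q)$ with
$\bG(\R)=\Gamma F\Sie$.
\item[(R2)]
For every Siegel set $\Sie$ and every $q\in\bG(\Q)$, only finitely many
$\gamma\in\Gamma$ satisfy $\gamma q\Sie\cap q\Sie\ne\emptyset$.
\item[(R3)]
There are finitely many $\Gamma$-conjugacy classes of parabolic $\Q$-subgroups.
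\end{itemize}
We write $\bU_\bP$ for the unipotent radical of a parabolic subgroup $\bP$ and
$\mathfrak u_\bP$ for its Lie algebra.
The next proposition is a variant of the theorem of Gelfand and Piatetski-Shapiro
on the discreteness of the cuspidal spectrum.

\begin{proposition}\label{cuspidal}
Let $\Gamma\subset G$ be torsion-free and of finite index in $\bG(\Z)$, and let
$\sigma$ be a spin structure on $M=\Gamma\backslash X$.
Suppose that for every proper parabolic $\Q$-subgroup $\bP$ the group
$\Gamma\cap\bU_\bP$ contains an element of sign $-1$.
Then the Dirac spectrum of $M$ is discrete.
\end{proposition}

\pf
Let $\psi$ be a smooth spinor with compact support in $M$.
We regard $|\psi|$ and $|\nabla\psi|$ as functions on $G$.
Fix an $\Ad(K_1)$-invariant norm on $\mathfrak g(\R)$.
The left invariant derivative of $\psi$ in a direction orthogonal to the Lie
algebra of $K$ is a covariant derivative.
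In a direction tangent to $K$ it is given by a fixed endomorphism of the spinor
module.
Hence
\begin{equation}\label{derivative}
|V\psi|\le C\,|V|\,(|\nabla\psi|+|\psi|),\qquad V\in\mathfrak g(\R).
\end{equation}

Take $\Sie$ and $F$ from (R1).
Fix $q\in F$ and $\alpha\in\Delta$.
Let $\mathfrak u_\alpha$ be the sum of the root spaces of those positive roots in
which $\alpha$ occurs.
It is the Lie algebra of the unipotent radical of a maximal parabolic
$\Q$-subgroup containing $\bP_0$.
By hypothesis there is $Z\in\mathfrak u_\alpha$ such that, for $Z'=\Ad(q)Z$, the
element $\exp Z'$ lies in $\Gamma$ and has sign $-1$.
Therefore
\begin{equation}\label{anti}
\psi(\texp(Z')\,\tilde g)=-\psi(\tilde g),\qquad\tilde g\in\tilde G .
\end{equation}

For $R\ge1$ let $\Omega_R$ be the set of all $g=qpak\in G\cap q\Sie$, written as in
the definition of $\Sie$, with $\alpha(a)\ge R$.
The vectors $\Ad(p^{-1})Z$, $p\in\omega$, form a bounded subset of
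$\mathfrak u_\alpha$.
Every root $\beta$ occurring in $\mathfrak u_\alpha$ satisfies $\beta(a)\ge c'R$
with a fixed $c'>0$.
So $V=\Ad(g^{-1})Z'$ has norm at most $C/R$ for $g\in\Omega_R$.
We integrate (\ref{derivative}) along the curve
$\texp(sZ')\tilde g=\tilde g\,\texp(sV)$, $0\le s\le1$, and use (\ref{anti}).
This gives
$$
4|\psi|^2(g)\le\frac C{R^2}\int_0^1
\big(|\nabla\psi|^2+|\psi|^2\big)(\exp(sZ')g)\,ds .
$$
All sets $\exp(sZ')\Omega_R$ lie in $q\Sie'$, where $\Sie'$ is the Siegel set
formed with $\exp([0,1]Z)\,\omega$ in place of $\omega$.
By (R2) the fibers of $G\cap q\Sie'\to\Gamma\backslash G$ have bounded cardinality.
Integration with respect to Haar measure therefore yields
$$
\int_{\Omega_R}|\psi|^2\le\frac C{R^2}\int_M\big(|\nabla\psi|^2+|\psi|^2\big).
$$

The part of $\Sie$ on which $\alpha(a)\le R$ for all $\alpha\in\Delta$ is compact.
We sum over $q$ and $\alpha$ and apply the Lichnerowicz formula.
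We obtain compact sets $M_R\subset M$ with
$$
\int_{M-M_R}|\psi|^2\le\frac C{R^2}\big(\|D\psi\|^2+\|\psi\|^2\big),
$$
where $C$ is independent of $R$ and $\psi$.
By density this holds on the domain of $D$.
Together with Rellich's lemma on compact sets, it shows that this domain embeds
compactly into $L^2$.
\qed

It remains to change signs in all unipotent radicals at once.
The advantage of working modulo a high power of 2, rather than modulo 2, is
expressed by the next lemma.

\begin{lemma}\label{halving}
Let $m\ge2$ be a power of 2 and let $h:\Gamma\to\Z/m\Z$ be a group homomorphism.
Put $\Gamma'=h^{-1}(\{0,m/2\})$, and let $\chi:\Gamma'\to\{\pm1\}$ be the
homomorphism with kernel $\ker h$.
Then every $\gamma\in\Gamma$ with $h(\gamma)\ne0$ has a power
$\gamma^j\in\Gamma'$ with $\chi(\gamma^j)=-1$.
\end{lemma}

\pf
Each nonzero subgroup of $\Z/m\Z$ contains $m/2$.
\qed

We construct $h$ from a linear form which vanishes on no $\mathfrak u_\bP$.
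This idea belongs to the theory of supercuspidal representations, see \cite{bp} and
\cite[Appendix~D]{fs}.

\begin{lemma}\label{character}
Let $\Gamma$ have finite index in $\bG(\Z)$, and put
$\Gamma(m)=\{\gamma\in\Gamma\mid\gamma\equiv1\bmod m\}$.
There are a power $m\ge2$ of 2 and a homomorphism $h:\Gamma(m)\to\Z/m\Z$ with the
following property.
For every proper parabolic $\Q$-subgroup $\bP$ there is
$\gamma\in\Gamma\cap\bU_\bP$ with $\gamma^m\in\Gamma(m)$ and $h(\gamma^m)\ne0$.
\end{lemma}

\pf
A semisimple group over $\Q_2$ has a maximal torus $\bT$ which is defined and
anisotropic over $\Q_2$ \cite[Thm.~6.21]{pr}.
Choose a regular element $\xi\in\mathfrak g(\Q_2)$ in its Lie algebra.
Let $\ell:\Mat_d(\Q_2)\to\Q_2$ be a linear extension of $B(\xi,\cdot)$, where $B$ is
the Killing form.
After rescaling we may assume $\ell(\Mat_d(\Z_2))\subset\Z_2$.

We claim that $\ell$ does not vanish on $\mathfrak u_\bP$ for any proper parabolic
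subgroup $\bP$ defined over $\Q_2$.
Otherwise $\xi$ lies in $\mathfrak u_\bP^\perp$, which is the Lie algebra of $\bP$.
Being semisimple, $\xi$ is then tangent to a maximal torus of $\bP$.
This torus is maximal in $\bG$, and so it equals $\bT$ because $\xi$ is regular.
Now $\det(\Ad|_{\mathfrak u_\bP})$ is a character of $\bT$ defined over $\Q_2$.
It is nontrivial, since it is a nonempty sum of roots which are positive for a
suitable ordering.
This is impossible for an anisotropic torus, and the claim follows.

By (R3) we can choose representatives $\bP_1,\dots,\bP_s$ of the
$\Gamma$-conjugacy classes of proper parabolic $\Q$-subgroups.
Choose a basis $(Z_{ij})_j$ of each $\mathfrak u_{\bP_i}(\Q)$.
Passing to multiples we arrange that $Z_{ij}\in d!\,\Mat_d(\Z)$ and
$\exp Z_{ij}\in\Gamma$.
The functions
$$
g\longmapsto\max_j\,\big|\ell(gZ_{ij}g^{-1})\big|_2
$$
are continuous on the compact group $\bG(\Z_2)$, and by the claim they are
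positive.
So there is a power $m\ge2$ of 2 such that they all exceed $|m|_2$ everywhere.
Since $\Gamma\subset\bG(\Z_2)$, we conclude that for every proper parabolic
$\Q$-subgroup $\bP$ there is $Z\in\mathfrak u_\bP\cap d!\,\Mat_d(\Z)$ with
$$
\gamma=\exp Z\in\Gamma,\qquad\ell(Z)\notin m\Z_2 .
$$

Define $h(1+mU)=\ell(U)\bmod m$ for $1+mU\in\Gamma(m)$.
This is a homomorphism to $\Z_2/m\Z_2=\Z/m\Z$, because
$(1+mU)(1+mU')=1+m(U+U'+mUU')$.
The matrices $Z^k/k!$ are integral, so $\gamma^m\equiv1+mZ\bmod m^2$.
Hence $\gamma^m\in\Gamma(m)$ and $h(\gamma^m)=\ell(Z)\ne0$ in $\Z/m\Z$.
\qed

\begin{theorem}\label{arithmetic}
Let $M$ be an arithmetic locally symmetric manifold of noncompact type which
admits a spin structure.
Then some finite cover of $M$ has a spin structure with discrete Dirac spectrum.
\end{theorem}

\pf
We may assume $M=\Gamma\backslash X$ with $\Gamma$ of finite index in $\bG(\Z)$.
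Let $\sigma$ be a spin structure on $M$.
Apply Lemma \ref{halving} to the homomorphism $h$ of Lemma \ref{character}.
We get a subgroup $\Gamma'\subset\Gamma(m)$ of finite index and a homomorphism
$\chi:\Gamma'\to\{\pm1\}$.
For each proper parabolic $\Q$-subgroup $\bP$ there are
$\gamma\in\Gamma\cap\bU_\bP$ and an integer $j$ with $\gamma^{mj}\in\Gamma'$ and
$\chi(\gamma^{mj})=-1$.
Give $\Gamma'\backslash X$ the spin structure $\sigma'=\chi\cdot\sigma|_{\Gamma'}$.
As $m$ is even, (\ref{signs}) shows that
$$
\sgn_{\sigma'}(\gamma^{mj})=-\sgn_\sigma(\gamma)^{mj}=-1 .
$$
Now apply Proposition \ref{cuspidal} to $\Gamma'$ and $\sigma'$.
\qed

\noindent
{\bf Example.}
By Margulis' arithmeticity theorem, the result applies to all irreducible locally
symmetric spin manifolds of noncompact type with finite volume and rank at least 2.
If $G$ is simply connected, then $\tilde G\to G$ splits and every quotient is spin.
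For instance, for each $d\ge2$ the orbifold
$\mathrm{SL}_d(\Z[i])\backslash\mathrm{SL}_d(\C)/\mathrm{SU}(d)$, of $\Q$-rank
$d-1$, is finitely covered by a spin manifold with discrete Dirac spectrum.


\section{Finite Covers of Hyperbolic Manifolds}

Now let $X=H^n$.
Then $G=\mathrm{SO}_0(n,1)$ and $\tilde G=\mathrm{Spin}_0(n,1)$.
The lattices $\Gamma\subset G$ in this section need not be arithmetic.
A {\em cusp group} is the stabilizer in $\Gamma$ of a parabolic fixed point.
It acts on a horosphere $\R^{n-1}$ as a Bieberbach group, and its unipotent
elements are the translations.

Suppose that a cusp group consists of translations, so that the cross-section $N$
is a torus.
The lifts of all translations of $\R^{n-1}$ by $\texp$ trivialize the spin
structure along the horosphere, over a translation invariant frame.
In this trivialization the spinors on $N$ are the functions with
$\psi(y+\gamma)=\sgn_\sigma(\gamma)\psi(y)$, and $(D^N)^2$ is the Euclidean
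Laplacian.
Harmonic spinors are therefore constant, and we note:

\medskip
{\em A spin structure is trivial along a torus cusp if and only if all elements of
the cusp group have sign $+1$.}
\medskip

In the terminology of \cite{mr}, the trivial spin structure on a torus is the Lie
one and the others are the bounding ones.

\begin{definition}\label{defH}
A hyperbolic manifold $M$ of finite volume satisfies {\bf condition (H)} if each
cusp group contains an element which lies in a subgroup of finite index in
$\pi_1(M)$ and has infinite order in the abelianization of that subgroup.
\end{definition}

In a virtually special group every cyclic subgroup is a retract of a subgroup of
finite index \cite{minasyan}.
So (H) holds if $\pi_1(M)$ is virtually special.
By \cite{hw} this includes all manifolds commensurable with a reflection orbifold,
arithmetic or not.

\begin{theorem}\label{covers}
Let $M$ be a noncompact hyperbolic manifold of finite volume and dimension
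$n\ge2$.

(a) Some finite cover of $M$ has torus cusps and a spin structure which is trivial
along every cusp.

(b) If $M$ is arithmetic or satisfies condition (H), then this cover can be chosen
to carry a second spin structure which is nontrivial along every cusp.
The Dirac spectrum is $\R$ for the first spin structure and discrete for the
second.
\end{theorem}

It is known that $M$ has a finite cover which is spin \cite{lr} and has torus cusps
\cite{mrs}.
To control the spin structure along the cusps we carry out the usual construction
of neat subgroups, cf.\ \cite[\S17]{borel}, inside the spin group.

\medskip
\pf
(a)
We may assume that $M$ is orientable.
Let $\tilde\pi\subset\tilde G$ be the preimage of $\pi_1(M)$.
It is finitely generated.
Left multiplication on the Clifford algebra embeds $\tilde G$ into
$\mathrm{GL}_e(\R)$, $e=2^{n+1}$.
For nilpotent $Z$ the matrix $\texp Z$ is unipotent.

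Call $p\in\tilde\pi$ {\em peripheral} if it projects into a cusp group.
There are finitely many cusps.
By Bieberbach's theorem there is thus an even number $q$ such that every peripheral
$p$ satisfies $p^q=\texp Z$, where $Z$ is an infinitesimal translation of the
corresponding horosphere.
The eigenvalues of $p$ are then $q$-th roots of unity.
Consequently, as $p$ runs through the peripheral elements which are not unipotent,
$\tr p-e$ takes finitely many values, none of them zero.

Let $\mathcal R\subset\R$ be the ring generated by the inverses of these values and
by the matrix entries of $\tilde\pi$.
It is finitely generated, so its quotient by a maximal ideal $\mathfrak m$ is a
finite field.
The kernel $\Lambda$ of $\tilde\pi\to\mathrm{GL}_e(\mathcal R/\mathfrak m)$ has
finite index.
For $p\in\Lambda$ the number $\tr p-e$ lies in $\mathfrak m$ and is not a unit.
Hence all peripheral elements of $\Lambda$ are unipotent.

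In particular $-1\notin\Lambda$.
So $\Lambda$ projects isomorphically onto a subgroup $\Gamma_0\subset\pi_1(M)$, and
the inverse map $\sigma$ is a spin structure on $\Gamma_0\backslash H^n$.
A unipotent matrix has only one unipotent $q$-th root.
Therefore each peripheral $p\in\Lambda$ equals $\texp(Z/q)$ with $Z$ as above.
This means that the cusp groups of $\Gamma_0$ consist of translations of sign $+1$,
which proves (a).
The same then holds for every subgroup of finite index in $\Gamma_0$.

(b)
If $M$ is arithmetic, apply Theorem \ref{arithmetic} to $\Gamma_0\backslash H^n$.
We get a finite cover with a spin structure whose spectrum is discrete.
By Theorem \ref{dichotomy} this spin structure is nontrivial along every cusp.

Now assume (H).
For each cusp of $M$ choose an element $\gamma_j$ and a subgroup
$\Gamma_j\ni\gamma_j$ as in Definition \ref{defH}.
Let $\Gamma$ be a normal subgroup of finite index in $\pi_1(M)$ which is contained
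in $\Gamma_0$ and in all $\Gamma_j$.
A positive power of $\gamma_j$ lies in $\Gamma$.
It is nonzero in $H_1(\Gamma;\Q)$, since its image in $H_1(\Gamma_j;\Q)$ is nonzero.
Conjugation by $\pi_1(M)$ acts on $\Gamma$ by automorphisms.
Hence every cusp group of $\Gamma$ has nonzero image in $H_1(\Gamma;\Q)$.

Thus for each of the finitely many cusps of $\Gamma\backslash H^n$, the classes
which vanish on it form a proper subspace of $H^1(\Gamma;\Q)$.
Choose a homomorphism $\Gamma\to\Z$ outside these subspaces.
Its reduction $h$ modulo a sufficiently large power of 2 is nonzero on every cusp
group.
Lemma \ref{halving} gives $\Gamma'$ and $\chi$ such that $\chi$ takes the value
$-1$ on every cusp group of $\Gamma'$.
By (\ref{signs}) the spin structure $\chi\sigma$ on $\Gamma'\backslash H^n$ is
nontrivial along every cusp.

In both cases $\sigma$ remains trivial along every cusp, and the spectra are given
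by Theorem \ref{dichotomy}.
\qed

\begin{corollary}
Every noncompact arithmetic hyperbolic manifold has a finite cover with torus cusps
which can be Dehn filled to a closed spin manifold.
In particular, such fillings exist in all dimensions $n\ge2$.
\end{corollary}

\pf
After an automorphism of $T^{n-1}$, a nontrivial spin structure extends to
$D^2\times T^{n-2}$.
Truncate the cusps of the cover in Theorem \ref{covers}(b) and attach such a piece
to each boundary torus.
\qed

This answers both questions in \cite{mr}.
We do not know whether Theorem \ref{covers}(b) holds for all hyperbolic manifolds
of finite volume.

\medskip\noindent
{\bf Examples.}
We finish with explicit manifolds, defined by congruences whose moduli do not
depend on the dimension.
Let $n\ge3$.
On $L=\Z^{n+1}$, with basis $e_0,\dots,e_n$, consider the form
$$
\langle x,y\rangle=\sum_ia_ix_iy_i,\qquad a_0=-3,\quad a_1=\dots=a_n=1 .
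$$
Let $\mathcal C$ be its integral Clifford algebra, with $x^2=-\langle x,x\rangle$.
Let $\tilde G$ be the identity component of the real spin group of this form, and
put
$$
\Lambda=\tilde G\cap(1+4\,\mathcal C).
$$
This is an arithmetic lattice.
It is not cocompact, because $e_0+e_1+e_2+e_3$ is isotropic.

If a root of unity $\zeta$ is an eigenvalue of an element of $\Lambda$ acting on
$\mathcal C$, then $(\zeta-1)/4$ is an algebraic integer whose conjugates all have
modulus at most $1/2$.
Hence $\zeta=1$.
So $\Lambda$ is torsion-free and its peripheral elements are unipotent.
As in the proof of Theorem \ref{covers}(a), its image $\Gamma\subset G$ defines a
manifold with torus cusps and a spin structure $\sigma:\Gamma\to\Lambda$ which is
trivial along all of them.

The algebra $\mathcal C/2\mathcal C$ is commutative.
For $s=1+4c\in\Lambda$ and $x\in L$ we therefore have
$sxs^{-1}-x=4[c,x]s^{-1}\in8\,\mathcal C$.
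Thus the matrices in $\Gamma$ are integral and congruent to $1$ modulo $8$.
For a matrix $U$ put
$$
\ell(U)=\sum_{0\le2j<n}U_{2j+1,\,2j}.
$$
Then $h(\gamma)=\ell(\gamma)/8\bmod4$ is a homomorphism $\Gamma\to\Z/4\Z$.
We show that it is nonzero on every cusp group.

A cusp group fixes a primitive isotropic vector $u\in L$.
For $v\in L\cap u^\perp$ we have $(uv)^2=0$, so $1+4uv=\exp(4uv)$ lies in
$\Lambda$.
Moreover $[uv,x]=2Zx$ with $Zx=\langle u,x\rangle v-\langle v,x\rangle u$.
Hence $\gamma=\exp(8Z)=1+8Z+32Z^2$ belongs to the cusp group, and
$$
h(\gamma)\equiv\ell(Z)
=\sum_{0\le 2j<n}a_{2j}(u_{2j}v_{2j+1}-u_{2j+1}v_{2j})
=\langle Ju,v\rangle\pmod4 .
$$
Here $Je_{2j}=a_{2j}e_{2j+1}$ and $Je_{2j+1}=-e_{2j}$ for $2j<n$, and $Je_n=0$ if
$n$ is even.

Suppose that $\langle Ju,v\rangle\equiv0\bmod4$ for all $v\in L\cap u^\perp$.
Choose $i$ with $u_i$ odd, and insert
$v=\langle u,e_i\rangle x-\langle u,x\rangle e_i$ for arbitrary $x\in L$.
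Since all $a_k$ are odd, we find $Ju\equiv bu\bmod4$ for some integer $b$.
On the span of $e_{2j}$ and $e_{2j+1}$ we have $J^2=-a_{2j}\equiv-1\bmod4$.
As $b^2+1$ is not divisible by $4$, the coordinates $u_{2j}$ and $u_{2j+1}$ are
even whenever $2j<n$.
So $n$ is even and $u_n$ is the only odd coordinate of $u$.
Then $\langle u,u\rangle$ is odd, a contradiction.

By Lemma \ref{halving} we conclude:

\medskip
{\em Let $\Gamma'=\{\gamma\in\Gamma\mid\ell(\gamma)\equiv0\bmod16\}$.
For every $n\ge3$ the Dirac spectrum of $\Gamma'\backslash H^n$ is $\R$ for the
spin structure $\sigma$, and it is discrete for the spin structure
$\gamma\mapsto(-1)^{\ell(\gamma)/16}\sigma(\gamma)$.}
\medskip

By Corollary \ref{conformal} the same is true for every complete metric of finite
volume in the conformal class.


\end{document}
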